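\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\trans}{^\top}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Scl}{\mathcal{S}^{\rm cl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}

\title{Liberation sets of higher order in the inverse eigenvalue problem of a graph}
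\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Matrix Liberation Lemma gives a sufficient condition for turning prescribed zero entries of a real symmetric matrix into nonzero entries, so that the spectrum is unchanged and the new matrix has the strong spectral property. Lin, Oblak and \v{S}migoc expressed this condition through liberation sets. We define liberation sets of every order and obtain a condition that is both necessary and sufficient for such a perturbation to exist. We also give an explicit criterion in terms of quadratic forms, which contains the earlier lemma as a special case. Both results hold for the strong Arnold property as well.

As an application, we prove that a connected graph with minimum degree at least $60k^2$ realizes, with the strong spectral property, every spectrum whose multiplicities are at most $k$. Minimum degree $k^2-3k+1$ does not suffice, so the order of magnitude is best possible.
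\end{abstract}

\noindent{\bf Keywords:} Inverse eigenvalue problem; Matrix Liberation Lemma; Strong spectral property; Disjoint paths; Minimum degree.

\medskip
\noindent{\bf AMS subject classifications:} 05C50, 05C40, 15A18, 15A29.

\section{Introduction}

For a simple graph $G$ on $n$ vertices, write $\cS(G)$ for the set of real symmetric matrices of order $n$ whose nonzero off-diagonal entries sit exactly on the edges of $G$. The \emph{inverse eigenvalue problem of a graph} (IEP-$G$) asks which spectra occur in $\cS(G)$. Every list of $n$ distinct real numbers occurs \cite{MS13}, so the difficulty lies in the multiple eigenvalues.

Many constructions of matrices with multiple eigenvalues use the strong spectral property (SSP) of \cite{SSP}. The Matrix Liberation Lemma of Barrett et al.\ \cite[Lemma~7.3]{Minors} produces such matrices from matrices that lack the property. Lin, Oblak and \v{S}migoc \cite[Lemma~2.2]{LOS} gave it the following equivalent form. A nonempty set $\beta$ of nonedges of $G$ is a \emph{liberation set} of $A\in\cS(G)$ if $A$ has the SSP with respect to $G+(\beta\setminus\{e\})$ for each $e\in\beta$. In that case some matrix in $\cS(G+\beta)$ has the SSP and the spectrum of $A$. Strong properties have since been developed for discrete Schr\"odinger operators \cite{LL}, symplectic eigenvalues \cite{GHSW} and weighted Laplacians \cite{CFGL}. To our knowledge, every existing version of the lemma requires the initial matrix to have the strong property with respect to the target graph, and requires all new entries to move at first order.

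We remove both requirements in Section~\ref{sec:lib}. Theorem~\ref{thm:exact} characterizes the sets $\beta$ for which the conclusion of the lemma can be reached by an arbitrarily small perturbation. Theorem~\ref{thm:quad} gives an explicit criterion that allows a space of obstructions of any dimension $d$. The lemma of \cite{LOS} is the case $d=0$.

In Section~\ref{sec:sum} we apply the new lemma to direct sums in which many mutually nonadjacent vertices carry the same eigenvalue. In Section~\ref{sec:paths} the resulting hypothesis is reduced to the existence of disjoint paths. This leads in Section~\ref{sec:degree} to the following statement.
\begin{quote}
\emph{A connected graph with minimum degree at least $60k^2$ realizes, with the SSP, every spectrum whose multiplicities are at most $k$. The degree bound is optimal up to a constant factor.}
\end{quote}
The closest earlier results that we know concern a single eigenvalue. Lov\'asz, Saks and Schrijver \cite{LSS} showed that $k$-connected graphs admit nullity $k$. Hall's Delta Theorem \cite{Hall} gives nullity at least $k$, with the strong Arnold property, for minimum degree $k$. Our degree hypothesis is stronger, but it allows the whole spectrum to be prescribed, with as many as $n/k$ eigenvalues of multiplicity $k$.

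\subsection{Notation and terminology}

We follow the notation of \cite{LOS}. Thus $[n]=\{1,\dots,n\}$, the complement of $G$ is $\overline G$, and $G+\beta$ is obtained by adding the edges in $\beta$. The closure of $\cS(G)$ is the linear space $\Scl(G)$, and $\Scl_0(G)$ consists of its members with zero diagonal. For a pair $e=\{i,j\}$, the matrix $X^e$ has ones in positions $(i,j)$ and $(j,i)$ and zeros elsewhere. We write $[A,B]=AB-BA$ and $\langle A,B\rangle=\operatorname{tr}(A\trans B)$. The submatrix of $A$ with rows $S$ and columns $T$ is $A[S,T]$, and $N(v)$ is the neighborhood of a vertex $v$.

A list $\{m_1,\dots,m_q\}$ of positive integers is \emph{spectrally arbitrary with the SSP} for $G$ if, for all distinct real numbers $\lambda_1,\dots,\lambda_q$, some matrix in $\cS(G)$ with the SSP has spectrum $\{\lambda_1^{(m_1)},\dots,\lambda_q^{(m_q)}\}$.

\subsection{Preliminaries}

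We treat the SSP and the strong Arnold property (SAP) together. Put
\[
\begin{array}{lll}
\cK=\operatorname{Skew}_n(\R), & \Phi_A(X)=[A,X] & \text{for the SSP},\\
\cK=\operatorname{Mat}_n(\R), & \Phi_A(X)=2AX & \text{for the SAP}.
\end{array}
\]
For $K\in\cK$ and symmetric $A$, the matrix $e^{K\trans}Ae^K$ has the same spectrum (rank, respectively) as $A$. With $\partial_KA=K\trans A+AK$, it equals $A+\partial_KA+\frac12\partial_K\partial_KA+\cdots$. For symmetric $X$ we have $\langle\partial_KA,X\rangle=\langle K,\Phi_A(X)\rangle$.

Fix a graph $H$, let $\cZ=\Scl_0(\overline H)$, and let $\pi$ be the orthogonal projection onto $\cZ$. For $A\in\Scl(H)$ define
\[
\cX(A,H)=\{X\in\cZ:\Phi_A(X)=O\},\qquad
\cT(A,H)=\{K\in\cK:\pi(\partial_KA)=O\}.
\]
A matrix $A\in\cS(G)$ has the SSP (the SAP, respectively) if $\cX(A,G)=\{O\}$. It has the property \emph{with respect to} a spanning supergraph $H$ if $\cX(A,H)=\{O\}$; see \cite{Block}.

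For any symmetric $A$, the map $J_A:\cK\to\cZ$ given by $J_A(K)=\pi(\partial_KA)$ has adjoint $\Phi_A|_{\cZ}$. Hence, for $A\in\Scl(H)$,
\begin{equation}\label{eq:dual}
J_A(\cK)=\cZ\cap\cX(A,H)^\perp,\qquad \Phi_A(\cZ)=\cK\cap\cT(A,H)^\perp .
\end{equation}
Each $X\in\cX(A,H)$ defines a bilinear form
\[
\omega_X(K,L)=\langle\partial_L\partial_KA,X\rangle\qquad\text{on }\cT(A,H).
\]
It is symmetric, since $\partial_L\partial_KA-\partial_K\partial_LA=\partial_{[K,L]}A$ is orthogonal to $X$.

We will use three known results.

\begin{theorem}[Supergraph Lemma \cite{SSP}]\label{thm:super}
A spectrum that is realized with the SSP in $\cS(G)$ is realized with the SSP in $\cS(H)$ for every spanning supergraph $H$ of $G$.
\end{theorem}

\begin{theorem}[{\cite[Lemma~20.8]{AS}}]\label{thm:AS}
Let $P:\R^N\to\R^d$ be a map whose components are quadratic forms. If every nontrivial linear combination of the components has at least $d$ negative eigenvalues, then $P$ has a zero at which its derivative is surjective.
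\end{theorem}

\begin{theorem}[Quantitative Curve Selection Lemma \cite{BR}]\label{thm:curve}
Let $\mathcal U\subseteq\R^N$ be defined by a Boolean combination of sign conditions on polynomials of degree at most $D$, and let $x$ lie in its closure. Then there is a continuous semialgebraic path $\varphi:[0,t_0)\to\R^N$ with $\varphi(0)=x$ and $\varphi((0,t_0))\subseteq\mathcal U$, such that the Zariski closure of its image has degree at most $O(D)^{4N+3}$.
\end{theorem}

\section{Liberation sets of higher order}\label{sec:lib}

The central definition and the two main theorems come first, and the proofs follow an example. Throughout this section $A\in\cS(G)$ has order $n$, the set $\beta\subseteq E(\overline G)$ is nonempty, and $H=G+\beta$.

\begin{definition}\label{def:order}
Let $r\ge1$. We call $\beta$ an SSP (an SAP, respectively) \emph{liberation set of order $r$} of $A$ if there are $K_1,\dots,K_{2r}\in\cK$ such that, with $K(t)=\sum_jt^jK_j$, the series $A(t)=e^{K(t)\trans}Ae^{K(t)}$ has the following properties.
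\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L1} $\pi(A(t))\equiv O\pmod{t^{2r+1}}$.
\item\label{L2} $A(t)_{i,j}\not\equiv0\pmod{t^{r+1}}$ for every $\{i,j\}\in\beta$.
\item\label{L3} If a polynomial $X(t)$ with coefficients in $\cZ$ satisfies $\Phi_{A(t)}(X(t))\equiv O\pmod{t^{r+1}}$, then $X(0)=O$.
\end{enumerate}
\end{definition}

Once the $K_j$ are given, these conditions involve only finitely many coefficients, and \ref{L3} is a question about a finite linear system.

\begin{theorem}[Matrix Liberation Lemma, exact version]\label{thm:exact}
There is an absolute constant $c$ for which the following statements are equivalent.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Every neighborhood of $A$ contains a matrix $A'\in\cS(G+\beta)$ with the SSP (the SAP, respectively) such that $\spec(A')=\spec(A)$ ($\rank(A')=\rank(A)$, respectively).
\item $\beta$ is an SSP (an SAP, respectively) liberation set of $A$ of some order $r$.
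\item Statement {\rm(2)} holds with $r\le n^{cn^2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Matrix Liberation Lemma, quadratic version]\label{thm:quad}
Let $d=\dim\cX(A,H)$, and suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\cX(A,H-e)=\cX(A,H)$ for every $e\in\beta$, and
\item $\omega_X$ has at least $d+1$ negative eigenvalues for every nonzero $X\in\cX(A,H)$.
\end{enumerate}
Then $\beta$ is a liberation set of order one of $A$, so statement {\rm(1)} of Theorem~\ref{thm:exact} holds.
\end{theorem}

When $d=0$, condition (ii) is vacuous and (i) is the definition of a liberation set in \cite{LOS}. The next example shows that the extension is proper, and that $d+1$ cannot be replaced by $d$.

\begin{example}
Let $B$ be invertible and have the SSP. Let $A=B\oplus O_2$, and call the last two vertices $u$ and $v$. Let $\beta$ join $u$ and $v$ to sets $S_u$ and $S_v$ of vertices of the graph of $B$. The spaces $\cX(A,H)$ and $\cX(A,H-e)$ are all spanned by $X=X^{\{u,v\}}$. Thus $d=1$ and (i) holds, while $\beta$ is never an SSP liberation set in the sense of \cite{LOS}.

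As $K$ ranges over $\cT(A,H)$, the columns $b_u,b_v$ of the upper right block of $[A,K]$ range over all vectors supported on $S_u$ and $S_v$. Block multiplication gives $\omega_X(K,K)=4b_u\trans B^{-1}b_v$. The number of negative eigenvalues of this form is the rank of $B^{-1}[S_u,S_v]$, so Theorem~\ref{thm:quad} applies when that rank is at least $2$. Rank $1$ is not enough: for $B=(1)$ and $H=P_3$, no matrix in $\cS(H)$ has a double eigenvalue.
\end{example}

We begin the proofs by reformulating \ref{L3}.

\begin{lemma}\label{lem:smith}
Let $J(t)$ be a $p\times m$ matrix of real functions analytic near $0$. The following are equivalent.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Every polynomial vector $x(t)$ with $x(t)\trans J(t)\equiv0\pmod{t^{r+1}}$ has $x(0)=0$.
\item There is a matrix $M(t)$, analytic near $0$, with $J(t)M(t)=t^rI_p$.
\end{enumerate}
Both hold if some $p\times p$ minor of $J(t)$ is nonzero modulo $t^{r+1}$.
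\end{lemma}

\begin{proof}
By truncation, (1) is unchanged if $x(t)$ is allowed to be analytic. Both conditions are therefore invariant under multiplication of $J(t)$ on either side by analytic matrices invertible at $0$. Convergent power series form a discrete valuation ring, so we may assume that $J(t)$ is in Smith normal form. Each condition then says that every row $i$ has a diagonal entry $t^{s_i}$ with $s_i\le r$. If some $p\times p$ minor is nonzero, then the normal form has no zero row, and the greatest common divisor of these minors is $t^{s_1+\dots+s_p}$. This gives the last assertion.
\end{proof}

The first half of the following proof is the Hensel-type argument behind Tougeron's implicit function theorem \cite{Tou}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Clearly (3) implies (2). Assume (2). By \ref{L3} and Lemma~\ref{lem:smith}, there is an analytic family of linear maps $M(t):\cZ\to\cK$ with $J_{A(t)}M(t)=t^r\,\mathrm{id}$. For $L\in\cK$ put
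\[
F(t,L)=\pi\big(e^{L\trans}A(t)e^L\big).
\]
By \ref{L1}, $F(t,O)=t^{2r+1}f(t)$ with $f$ analytic. The part of $F$ that is linear in $L$ is $J_{A(t)}(L)$. Hence, for $Y\in\cZ$,
\[
F\big(t,t^{r+1}M(t)Y\big)=t^{2r+1}\big(f(t)+Y+t\,g(t,Y)\big),
\]
where the analytic function $g$ collects the terms of degree at least two in $L$. The implicit function theorem at $(t,Y)=(0,-f(0))$ gives an analytic $Y(t)$ for which the right side vanishes. With $L(t)=t^{r+1}M(t)Y(t)$, the curve $\widetilde A(t)=e^{L(t)\trans}A(t)e^{L(t)}$ has the spectrum (rank, respectively) of $A$, and
\begin{equation}\label{eq:lift}
\widetilde A(t)\in\Scl(H),\qquad \widetilde A(t)\equiv A(t)\pmod{t^{r+1}}.
\end{equation}
So far only \ref{L1} and \ref{L3} have been used.

By \eqref{eq:lift}, conditions \ref{L2} and \ref{L3} hold for $\widetilde A(t)$. Let $t\neq0$ be small. The entries of $\widetilde A(t)$ on $\beta$ are nonzero by \ref{L2}, and those on $E(G)$ are nonzero by continuity. Thus $\widetilde A(t)\in\cS(H)$. By Lemma~\ref{lem:smith} the map $J_{\widetilde A(t)}$ is surjective, so $\cX(\widetilde A(t),H)=\{O\}$ by \eqref{eq:dual}. This proves (1).

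Now assume (1). Let $\mathcal U$ be the set of orthogonal (invertible, respectively) matrices $Q$ such that $Q\trans AQ\in\cS(H)$ and $J_{Q\trans AQ}$ is surjective. With $p=|E(\overline H)|$, surjectivity means that some $p\times p$ minor is nonzero. These minors have degree at most $2p\le n^2$ in the entries of $Q$. Therefore $\mathcal U$ is defined by sign conditions on polynomials of degree at most $n^2$ in $n^2$ variables.

We claim that $I$ lies in the closure of $\mathcal U$. Take matrices $A_j\to A$ as in (1), and write $A_j=U_jD_jU_j\trans$ with $U_j$ orthogonal and $D_j$ diagonal with nondecreasing entries. Along a subsequence, $U_j\to U$ and $D_j\to D$, so $A=UDU\trans$. For large $j$ we have $D_j=E_jDE_j$ with diagonal matrices $E_j\to I$. Indeed, for the SSP we take $E_j=I$. For the SAP, equality of ranks forces corresponding entries of $D_j$ and $D$ to have the same sign. Then $Q_j=UE_jU_j\trans$ tends to $I$ and satisfies $Q_j\trans AQ_j=A_j$, which proves the claim.

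Theorem~\ref{thm:curve} gives a path from $I$ into $\mathcal U$ on an algebraic curve of degree $\Delta\le n^{O(n^2)}$. The path is not constant, because $\beta\ne\emptyset$. Near $I$ its image is a real half-branch of the curve. The corresponding complex branch has a primitive Puiseux parametrization $Q(t)$ with real coefficients, such that $Q(0)=I$ and $Q(t)\in\mathcal U$ for small $t>0$; see \cite[\S3]{Mil}. By B\'ezout's theorem, a polynomial of degree at most $n^2$ either vanishes identically along $Q(t)$ or vanishes at $t=0$ to order at most $r:=n^2\Delta$.

Put $A^*(t)=Q(t)\trans AQ(t)$. Then $\pi(A^*(t))=O$ identically. The entries of $A^*(t)$ on $\beta$ and some $p\times p$ minor of $J_{A^*(t)}$ are nonzero modulo $t^{r+1}$. By Lemma~\ref{lem:smith}, $A^*(t)$ satisfies \ref{L1}--\ref{L3}. The series $\log Q(t)$ has coefficients in $\cK$ and no constant term. Truncating it after degree $2r$ does not change $A^*(t)$ modulo $t^{2r+1}$, and (3) follows.
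\end{proof}

At order one, the matrix $K_2$ can be eliminated. What remains is a form of the $2$-regularity condition from optimization \cite{Ava}.

\begin{proposition}\label{prop:one}
The set $\beta$ is a liberation set of order one of $A$ if and only if some $K\in\cT(A,H)$ satisfies the following conditions.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\omega_X(K,K)=0$ for every $X\in\cX(A,H)$.
\item $\partial_KA$ is nonzero on every edge in $\beta$.
\item The functional $\omega_X(K,\cdot)$ on $\cT(A,H)$ is nonzero for every nonzero $X\in\cX(A,H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K(t)=tK+t^2K_2$ and $B=\partial_KA$. Then
\[
A(t)\equiv A+tB+t^2\big(\partial_{K_2}A+\tfrac12\partial_KB\big)\pmod{t^3}.
\]
So \ref{L1} says that $K\in\cT(A,H)$ and $J_A(K_2)=-\frac12\pi(\partial_KB)$. By \eqref{eq:dual}, such a $K_2$ exists exactly when (a) holds. Condition \ref{L2} is (b).

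Finally, $\Phi_{A(t)}(X+tX_1)\equiv O\pmod{t^2}$ means that $X\in\cX(A,H)$ and $\Phi_B(X)=-\Phi_A(X_1)$. By \eqref{eq:dual}, a suitable $X_1\in\cZ$ exists exactly when $\langle L,\Phi_B(X)\rangle=\omega_X(K,L)$ vanishes for all $L\in\cT(A,H)$. Hence \ref{L3} is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Write $\cT=\cT(A,H)$ and $N=\dim\cT$. Let $\mathcal R$ be the set of $K\in\cT$ that satisfy (a) and (c). It is nonempty by Theorem~\ref{thm:AS} (or trivially, if $d=0$). It is a smooth manifold of dimension $N-d$, and its tangent space at $K$ is the common kernel of the functionals $\omega_X(K,\cdot)$.

For $e\in\beta$ let $\ell_e(K)=\langle\partial_KA,X^e\rangle$. This functional is nonzero on $\cT$. Otherwise \eqref{eq:dual} would give $Z\in\cZ$ with $\Phi_A(X^e)=\Phi_A(Z)$, and $X^e-Z$ would contradict (i).

Suppose that $\ell_e$ vanishes on a nonempty open subset of $\mathcal R$. At each point $K$ of this subset it vanishes on the tangent space, so
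\[
\ell_e=\omega_{X(K)}(K,\cdot)\quad\text{on }\cT
\]
for some nonzero $X(K)\in\cX(A,H)$. By (c), $X(K)$ is unique and depends smoothly on $K$. Fix $K$. The derivative of $X(\cdot)$ at $K$ has a kernel of dimension at least $N-2d$. Differentiating the displayed identity in a direction $L$ from this kernel gives $\omega_{X(K)}(L,\cdot)=0$. Hence $\omega_{X(K)}$ has rank at most $2d$. But (ii), applied to $X(K)$ and $-X(K)$, shows that the rank is at least $2d+2$, a contradiction.

Each $\ell_e$ is therefore nonzero on a dense open subset of $\mathcal R$. A point common to these finitely many subsets satisfies (a), (b) and (c).
\end{proof}

\section{Direct sum with a diagonal matrix}\label{sec:sum}

From now on we consider only the SSP. In \cite[Corollary~4.6]{LOS}, new mutually nonadjacent vertices are attached to a matrix with the SSP, and they must carry distinct eigenvalues. This restriction is unavoidable for the liberation sets of \cite{LOS}: if $u$ and $v$ carry the same eigenvalue, then $X^{\{u,v\}}$ commutes with the direct sum. Proposition~\ref{prop:one} lets us lift it.

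Let $A\in\cS(G)$, let $U$ be a set of new vertices, and let $D=\diag(\mu_v:v\in U)$. For $\lambda\in\R$ put $U_\lambda=\{v\in U:\mu_v=\lambda\}$, and let $R_\lambda$ be the Moore--Penrose inverse of $A-\lambda I$. Given nonempty sets $S_v\subseteq V(G)$ for $v\in U$, define
\[
\cB_v=\{b\in\R^{V(G)}:\supp(b)\subseteq S_v,\ b\perp\ker(A-\mu_vI)\}.
\]

\begin{theorem}\label{thm:sum}
Suppose that $A$ has the SSP, that $U\neq\emptyset$, and that the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item For each $v\in U$, every nonzero vector in $\ker(A-\mu_vI)$ has at least two nonzero entries on $S_v$.
\item For each $\lambda$ and all distinct $u,v\in U_\lambda$, the bilinear form $b\trans R_\lambda b'$ on $\cB_u\times\cB_v$ has rank at least $2|U_\lambda|-2$.
\end{enumerate}
Then $\beta=\{\{v,w\}:v\in U,\ w\in S_v\}$ is an SSP liberation set of order one of $A\oplus D$.
\end{theorem}

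\begin{proof}
Let $M=A\oplus D$, and let $H$ be the graph of $M$ with $\beta$ added. A matrix
\[
X=\begin{pmatrix}X_A&Y\\Y\trans&Z\end{pmatrix}\in\Scl_0(\overline H)
\]
commutes with $M$ exactly when $[A,X_A]=O$, $AY=YD$ and $[D,Z]=O$. In that case $X_A=O$ by the SSP. Column $v$ of $Y$ lies in $\ker(A-\mu_vI)$ and vanishes on $S_v$, so $Y=O$ by (i). Thus the elements of $\cX(M,H)$ are supported on the pairs $\{u,v\}\subseteq U$ with $\mu_u=\mu_v$.

Given $b_v\in\cB_v$ for each $v\in U$, let $B$ and $C$ have columns $b_v$ and $R_{\mu_v}b_v$. Then $AC-CD=B$, so
\[
K=\begin{pmatrix}O&C\\-C\trans&O\end{pmatrix}\quad\text{satisfies}\quad
\partial_KM=\begin{pmatrix}O&B\\B\trans&O\end{pmatrix}.
\]
Hence $K\in\cT(M,H)$, and $K$ depends linearly on the $b_v$. The lower right block of $\partial_K\partial_KM$ is $B\trans C+C\trans B$. For $X\in\cX(M,H)$ this gives
\begin{equation}\label{eq:form}
\omega_X(K,K)=4\sum_\lambda\ \sum_{\{u,v\}\subseteq U_\lambda}Z_{u,v}\,b_u\trans R_\lambda b_v .
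\end{equation}

We choose the vectors separately for each $\lambda$. Identify $U_\lambda$ with $[s]$ and write $R=R_\lambda$. Once $b_1,\dots,b_i$ have been chosen, put
\[
\cB_j^{i}=\{b\in\cB_j:b_1\trans Rb=\dots=b_i\trans Rb=0\}\qquad(j>i).
\]
We maintain two properties for all $j>i$: the space $\cB_j^i$ has codimension $i$ in $\cB_j$, and no coordinate $w\in S_j$ vanishes identically on it. They hold for $i=0$. Indeed, if coordinate $w$ vanished on $\cB_j$, then some vector in $\ker(A-\lambda I)$ would agree on $S_j$ with the standard basis vector at $w$, contrary to (i).

Suppose the properties hold for $i-1$. For $i<j\le s$ and $w\in S_j$, let $\mathcal C_{j,w}$ be the hyperplane of $\cB_j^{i-1}$ on which coordinate $w$ vanishes. It has codimension $i$ in $\cB_j$. By (ii), the form defined by $R$ on $\cB_i^{i-1}\times\mathcal C_{j,w}$ has rank at least
\[
(2s-2)-(i-1)-i\ge1 .
\]
By avoiding finitely many proper subspaces, we can therefore choose $b_i\in\cB_i^{i-1}$ with support $S_i$ such that the functional $b\mapsto b_i\trans Rb$ is nonzero on every $\mathcal C_{j,w}$. Then $\cB_j^i$ is a hyperplane of $\cB_j^{i-1}$ different from each $\mathcal C_{j,w}$, so both properties hold for $i$.

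We now check Proposition~\ref{prop:one}. Since $b_i\trans Rb_j=0$ for $i<j$, condition (a) follows from \eqref{eq:form}. Condition (b) holds because $\supp(b_v)=S_v$. For (c), let $X\ne O$. Choose a class $U_\lambda=[s]$ on which $Z$ is nonzero, and let $j$ be the largest index in this class whose column in $Z$ is nonzero. The derivative of \eqref{eq:form} with respect to $b_j$ is the functional
\[
b\mapsto4\sum_{i<j}Z_{i,j}\,b_i\trans Rb\qquad\text{on }\cB_j .
\]
It is nonzero because $\cB_j^{j-1}$ has codimension $j-1$. Thus $\omega_X(K,\cdot)\neq0$.
\end{proof}

\section{Disjoint paths}\label{sec:paths}

When $A$ has simple eigenvalues, the hypotheses of Theorem~\ref{thm:sum} can be secured from the graph alone. Call two sets of vertices \emph{$\ell$-linked} in $G$ if there are $\ell$ pairwise vertex-disjoint paths in $G$ that start in the first set and end in the second. Paths with one vertex are allowed.

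The existence of a nowhere-zero eigenbasis in the next lemma is due to Monfared and Shader \cite{MS16}; see also \cite{LevOS}. We need it together with (2).

\begin{lemma}\label{lem:generic}
Let $G$ be a connected graph with vertex set $W$, and let $\Lambda$ be a set of $|W|$ distinct real numbers. There is a matrix $A\in\cS(G)$ with the SSP and spectrum $\Lambda$ such that:
\begin{enumerate}[label={\rm(\arabic*)}]
\item no eigenvector of $A$ has a zero entry;
\item if $S$ and $T$ are the sets of initial and terminal vertices of a nonempty family of vertex-disjoint paths, then $(A-\lambda I)[W\setminus T,W\setminus S]$ is invertible for every $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cM$ be the set of $A\in\Scl(G)$ with spectrum $\Lambda$ and $\cX(A,G)=\{O\}$. By \eqref{eq:dual}, these are the points at which $\Scl(G)$ meets the manifold of symmetric matrices with spectrum $\Lambda$ transversally. So $\cM$ is a real analytic manifold. It contains every diagonal matrix $D$ with spectrum $\Lambda$. Its tangent space at $D$ is $\Scl_0(G)$, so the entries on $E(G)$ are local coordinates near $D$.

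Let $\{u,v\}$ be an edge, and conjugate $D$ by a rotation in the $(u,v)$-plane. The result is a direct sum of a block on $\{u,v\}$ and blocks of order one, with disjoint spectra. Any matrix commuting with it has the same block structure, so it lies in $\cM$. At angle $\pi/2$ the two diagonal entries are exchanged. Since $G$ is connected, these transpositions generate all permutations of $W$. Hence all diagonal matrices with spectrum $\Lambda$ lie in one connected component $\cM_0$ of $\cM$.

Consider the following finitely many analytic functions of $A\in\cM_0$: the entries on $E(G)$, the diagonal entries of the spectral projections
\[
\prod_{\mu\in\Lambda\setminus\{\lambda\}}\frac{A-\mu I}{\lambda-\mu}\qquad(\lambda\in\Lambda),
\]
and the determinants of the matrices in (2). A point at which all are nonzero has the required properties. Since $\cM_0$ is connected, it suffices to show that none of them vanishes identically.

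The entries on $E(G)$ are local coordinates. The $(w,w)$-entry of the projection for $\lambda$ equals $1$ at a diagonal matrix with $\lambda$ in position $w$. For a determinant in (2), start from a diagonal matrix that has $\lambda$ on a vertex of one of the paths. Choose a nearby $A\in\cM_0$ whose nonzero off-diagonal entries lie exactly on the edges of the paths. Suppose that $z$ vanishes on $S$ and $(A-\lambda I)z$ vanishes outside $T$. Reading the equations in order along each path shows that $z$ vanishes on that path. Every other vertex is isolated in the graph of $A$ and has diagonal entry different from $\lambda$. Thus $z=0$, and the determinant is nonzero.
\end{proof}

\begin{theorem}\label{thm:paths}
Let $m_1,\dots,m_q$ be positive integers. Suppose that $V(H)$ is the disjoint union of sets $W,U_1,\dots,U_q$ with $|W|=q$ and $|U_i|=m_i-1$, and that
\begin{enumerate}[label={\rm(\roman*)}]
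\item $H[W]$ is connected, and each vertex outside $W$ has at least two neighbors in $W$;
\item for distinct $u,v\in U_i$, the sets $N(u)\cap W$ and $N(v)\cap W$ are $(2m_i-3)$-linked in $H[W]$.
\end{enumerate}
Then $\{m_1,\dots,m_q\}$ is spectrally arbitrary with the SSP for $H$.
\end{theorem}

\begin{proof}
Given distinct $\lambda_1,\dots,\lambda_q$, take $A\in\cS(H[W])$ with these eigenvalues from Lemma~\ref{lem:generic}. We may assume $W\ne V(H)$. For $v\in U_i$ put $\mu_v=\lambda_i$ and $S_v=N(v)\cap W$. Hypothesis (i) of Theorem~\ref{thm:sum} follows from Lemma~\ref{lem:generic}(1).

Let $u,v\in U_i$ be distinct, put $\lambda=\lambda_i$, and let $x$ span $\ker(A-\lambda I)$. Let $S\subseteq S_u$ and $T\subseteq S_v$ be the sets of ends of $2m_i-3$ disjoint paths. Suppose that $b'\perp x$ is supported on $T$ and that $b\trans R_\lambda b'=0$ for all $b\in\cB_u$. Then $R_\lambda b'$ agrees on $S_u$ with a multiple $\alpha x$. The vector $z=R_\lambda b'-\alpha x$ vanishes on $S$, and $(A-\lambda I)z=b'$ vanishes outside $T$. By Lemma~\ref{lem:generic}(2), $z=0$, and so $b'=0$. The form on $\cB_u\times\cB_v$ therefore has rank at least $|T|-1=2|U_i|-2$.

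Theorems~\ref{thm:sum} and~\ref{thm:exact} now realize the desired spectrum with the SSP on a spanning subgraph of $H$. Theorem~\ref{thm:super} adds the edges with both ends outside $W$.
\end{proof}

\begin{example}
Let $H=K_{a,b}$ with $a\ge2$. Consider a list with sum $a+b$, with $q>a$ terms, each at most $(a+3)/2$. Let $W$ consist of the side of size $a$ and $q-a$ further vertices. Any two vertices outside $W$ have $a$ common neighbors in $W$, so the list is spectrally arbitrary with the SSP. In particular, $K_{3,b}$ with $b\ge7$ realizes every spectrum whose multiplicities are at most three.
\end{example}

\section{Graphs of large minimum degree}\label{sec:degree}

We now show that a degree condition guarantees the partition in Theorem~\ref{thm:paths}.

\begin{theorem}\label{thm:degree}
Let $k\ge2$, and let $H$ be a connected graph on $n$ vertices with minimum degree at least $60k^2$. Every list of positive integers with sum $n$ and no term larger than $k$ is spectrally arbitrary with the SSP for $H$.
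\end{theorem}

In particular, suppose that $G+\beta$ is such a graph. Then the SSP conclusion of \cite[Lemma~2.2]{LOS} holds for every $A\in\cS(G)$ with multiplicities at most $k$, although the new matrix need not be close to $A$.

The proof uses three lemmas. The first is a standard random construction of a connected dominating set; compare \cite{CWY}.

\begin{lemma}\label{lem:dom}
For $H$ as in Theorem~\ref{thm:degree}, there is a set $W_0$ of at most $n/(3k)$ vertices such that $H[W_0]$ is connected and every other vertex has at least $8k$ neighbors in $W_0$.
\end{lemma}

\begin{proof}
Put each vertex in a set $P$ independently with probability $p=4/(15k)$. Let $\xi_v=|N(v)\cap P|$ and $F=\{v:\xi_v<8k\}$. By Markov's inequality,
\[
\Pr(v\in F)\le2^{8k}\,\mathbb E\,2^{-\xi_v}\le2^{8k}(1-p/2)^{60k^2}\le(2/e)^{8k}.
\]
The number $\gamma$ of components of $H[P]$ is at most $\sum_{v\in P}(1+\xi_v)^{-1}$. The variable $\xi_v$ is binomial and independent of the event $v\in P$, and $\mathbb E(1+\xi_v)^{-1}\le1/(p(\deg v+1))$. Hence $\mathbb E\gamma\le n/(60k^2)$.

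The set $P\cup F$ is dominating and induces at most $\gamma+|F|$ components. In a connected graph, if a dominating set induces several components, then two of them can be joined by adding at most two vertices. So $P\cup F$ lies in a connected set $W_0$ with $|W_0|\le|P|+3|F|+2\gamma$. The expectation of this bound is at most
\[
\frac nk\Big(\frac4{15}+3k(2/e)^{8k}+\frac1{30k}\Big).
\]
The expression in parentheses decreases for $k\ge2$ and is less than $0.33$ at $k=2$. Some outcome therefore has $|W_0|\le n/(3k)$. A vertex outside $W_0$ is not in $F$, so it has at least $8k$ neighbors in $P$.
\end{proof}

The second lemma concerns maximum cardinality search \cite{TY}. Such orderings were used to study connectivity by Nagamochi and Ibaraki \cite{NI}, and to study nullity by Hall \cite{Hall}.

\begin{lemma}\label{lem:mcs}
Let $\Gamma$ be a graph on $[h]$ and put $d_i=|N(i)\cap[i-1]|$. Suppose that $|N(j)\cap[i-1]|\le d_i$ whenever $i\le j$. Call $S\subseteq[h]$ \emph{admissible} if $|S\cap[i-1]|\le d_i$ for all $i\in[h]$. Then any two admissible sets $S$ and $T$ of the same size $s$ are $s$-linked.
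\end{lemma}

\begin{proof}
We use induction on $h$, the cases $h=0$ and $s=0$ being trivial. If $h\notin S\cup T$, delete $h$. If $h\in S\cap T$, use the one-vertex path at $h$ and apply induction to $S\setminus\{h\}$ and $T\setminus\{h\}$ in $\Gamma-h$.

By symmetry, the remaining case is $h\in S\setminus T$. Then $d_h\ge|T|=s$. Let $p_1<\dots<p_s$ be neighbors of $h$, and let $j$ be the largest index with $p_j\notin S$. It exists because $|S\setminus\{h\}|=s-1$. We claim that $S'=(S\setminus\{h\})\cup\{p_j\}$ is admissible in $\Gamma-h$. For $i\le p_j$ we have $S'\cap[i-1]=S\cap[i-1]$. For $p_j<i<h$, the set $S'$ contains every $p_l\ge i$, so
\[
|S'\cap[i-1]|\le s-|\{l:p_l\ge i\}|=|\{l:p_l<i\}|\le|N(h)\cap[i-1]|\le d_i .
\]
By induction $S'$ and $T$ are $s$-linked in $\Gamma-h$. Extend the path that starts at $p_j$ by the edge $\{h,p_j\}$.
\end{proof}

\begin{lemma}\label{lem:groups}
Let $H$ and $W_0$ be as in Lemma~\ref{lem:dom}. There are a set $W_1\supseteq W_0$ with $|W_1|\le2|W_0|$ and a partition of $V(H)\setminus W_1$ into at most $|W_1|/(2k)$ groups with the following property. If $u$ and $v$ are in the same group, then $N(u)\cap W_1$ and $N(v)\cap W_1$ are $2k$-linked in $H[W_1]$.
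\end{lemma}

\begin{proof}
We select vertices $w_1,w_2,\dots$ one at a time. The \emph{label} of a vertex is the number of its neighbors selected so far. Initially all vertices are \emph{active}. In step $i$, select an active vertex $w_i$ of largest label, call this label $d_i$, and make $w_i$ inactive. Then \emph{discard}, and make inactive, each active vertex outside $W_0$ whose label has reached $4k$. Stop when no vertex is active, and let $W_1$ be the set of selected vertices. Then $W_0\subseteq W_1$. Every vertex $v$ that is active at the start of step $i$ satisfies
\begin{equation}\label{eq:greedy}
|N(v)\cap\{w_1,\dots,w_{i-1}\}|\le d_i .
\end{equation}

Suppose that $w_i\notin W_0$. Then $d_i<4k$, so at least $4k$ neighbors of $w_i$ in $W_0$ are still active. By \eqref{eq:greedy} their labels are below $4k$, and step $i$ raises each of these labels by one. The label of a given vertex can be raised from a value below $4k$ at most $4k$ times. Therefore $|W_1\setminus W_0|\le|W_0|$.

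Call a maximal interval of indices $i$ with $d_i\ge2k$ a \emph{run}. For a discarded vertex $v$, let $\sigma(v)$ and $\tau(v)$ be the steps in which its label reaches $2k$ and $4k$. By \eqref{eq:greedy}, the indices $\sigma(v)+1,\dots,\tau(v)$ lie in a single run, which has at least $2k$ elements. Group the discarded vertices according to this run. There are at most $|W_1|/(2k)$ groups.

Let $u$ and $v$ be in the same group, with $\sigma(u)\le\sigma(v)=h$. Let $S$ and $T$ consist of the first $2k$ selected neighbors of $u$ and of $v$. By \eqref{eq:greedy}, the graph induced on $w_1,\dots,w_h$ satisfies the hypothesis of Lemma~\ref{lem:mcs}, and $T$ is admissible. The admissibility inequalities for $S$ follow from \eqref{eq:greedy} when $i\le\sigma(u)$. When $\sigma(u)<i\le h$, the index $i$ lies in the common run, so $d_i\ge2k=|S|$. Lemma~\ref{lem:mcs} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
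Let the list be $\{m_1,\dots,m_q\}$, so that $q\ge n/k$. Take $W_0$, $W_1$ and the groups from Lemmas~\ref{lem:dom} and~\ref{lem:groups}. If there are $g$ groups, then
\[
|W_1|+(k-2)g\le\tfrac32|W_1|\le3|W_0|\le q .
\]
Choose disjoint sets $U_1,\dots,U_q$ in turn, with $|U_i|=m_i-1$ and each nonempty $U_i$ inside a single group. If this failed for some $i$, then $m_i\ge2$ and every group would have at most $k-2$ unused vertices. The number of vertices already used would be at least
\[
n-|W_1|-(k-2)g\ge n-q=\sum_{j=1}^q(m_j-1).
\]
This is impossible, since that number is $\sum_{j<i}(m_j-1)$.

Let $W$ be the complement of $U_1\cup\dots\cup U_q$. Then $|W|=q$ and $W\supseteq W_1\supseteq W_0$. The properties of $W_0$ give hypothesis (i) of Theorem~\ref{thm:paths}. Since $2m_i-3\le2k$, Lemma~\ref{lem:groups} gives hypothesis (ii).
\end{proof}

Let $q(H)$ be the least number of distinct eigenvalues of a matrix in $\cS(H)$.

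\begin{corollary}\label{cor:q}
Let $k\ge2$, and let $H$ be any graph on $n$ vertices with minimum degree at least $60k^2$. Every multiset of $n$ real numbers with multiplicities at most $k$ is the spectrum of a matrix in $\cS(H)$. In particular, $q(H)\le\lceil n/k\rceil$.
\end{corollary}

\begin{proof}
Distribute the multiset among the components of $H$ according to their orders, and apply Theorem~\ref{thm:degree} to each component.
\end{proof}

Thus $q(H)=O(n/\sqrt\delta)$ for all graphs of minimum degree $\delta\ge1$. Finally, we show that the quadratic dependence on $k$ in Theorem~\ref{thm:degree} is necessary.

\begin{proposition}\label{prop:sharp}
Let $k\ge3$ and $a=k^2-3k+1$. Let $H$ be obtained from $k-1$ disjoint copies of $K_a$ by joining a new vertex $o$ to all their vertices. Then $H$ is connected, has minimum degree $a$, and has $k(k-2)^2$ vertices. No matrix in $\cS(H)$ with the SSP has all multiplicities equal to $k$.
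\end{proposition}

\begin{proof}
Only the last statement needs proof. Suppose that $A$ is such a matrix. Let $A_j$ be its block on the $j$-th clique, and let $b_j$ be the part of column $o$ in that clique. Fix an eigenvalue $\lambda$. We use the following observation.
\begin{quote}
$(*)$ If two $\lambda$-eigenvectors $x$ and $y$ vanish at $o$, then some clique meets both supports.
\end{quote}
Indeed, otherwise $xy\trans+yx\trans$ would be a nonzero element of $\cX(A,H)$.

Let $F_j=\ker(A_j-\lambda I)$, $E_j=F_j\cap b_j^\perp$, and $\mathcal J=\{j:E_j\ne F_j\}$. The vectors of $\ker(A-\lambda I)$ that vanish at $o$ form the kernel of the functional $(x_j)\mapsto\sum_jb_j\trans x_j$ on $\bigoplus_jF_j$. In particular, each $E_j$ extends by zeros to a subspace of $\ker(A-\lambda I)$. By $(*)$, at most one $E_j$ is nonzero. Put $m=\sum_j\dim E_j$. We claim that $m\ge k-1$.

If $\mathcal J=\emptyset$, the kernel above has dimension $m$, so $k\le m+1$. Otherwise take $j\in\mathcal J$ and $y\in F_j\setminus E_j$. For a $\lambda$-eigenvector $x$ of $A$, multiplying $(A_j-\lambda I)x_j+x_ob_j=0$ by $y\trans$ gives $x_o=0$. Hence $k=m+|\mathcal J|-1$. Any two cliques indexed by $\mathcal J$ together support an eigenvector, so $(*)$ gives $|\mathcal J|\le3$, and thus $m\ge1$. If $|\mathcal J|=3$, then two of these cliques differ from the one with $E_j\ne\{0\}$, again contradicting $(*)$. So $|\mathcal J|\le2$, and the claim follows.

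Each of the $(k-2)^2$ eigenvalues therefore has $k-1$ independent eigenvectors supported in a single clique. Since $(k-2)^2>(k-1)(k-3)$, some clique serves at least $k-2$ eigenvalues. It then supports $(k-1)(k-2)=a+1$ independent vectors, which is impossible.
\end{proof}

\section{Conclusion}

Liberation sets of finite order describe exactly when a small perturbation can produce a prescribed pattern with a strong property. The bound on the order in Theorem~\ref{thm:exact} is very large, and we do not know the best possible one. The applications here needed only order one, but higher orders cannot be omitted from the theorem.

\begin{example}
Let $n\ge3$, $A=\diag(0,1,2,\dots,n-2,0)$ and $\beta=E(C_n)$, with the vertices in cyclic order. We show that the least order of $\beta$ as an SSP liberation set is $n-1$. Let $B\in\Scl(C_n)$ be near $A$ and have nullity two. Its principal submatrix $B'$ on $\{2,\dots,n-1\}$ is invertible and has zero Schur complement. Therefore
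\[
B_{1,n}=\pm B_{1,2}B_{2,3}\cdots B_{n-1,n}/\det B'.
\]
Along any curve $\widetilde A(t)$ as in \eqref{eq:lift}, the $(1,n)$-entry is thus divisible by $t^{n-1}$, and \ref{L2} forces $r\ge n-1$.

Conversely, let $r=n-1$. Since $\cX(A,C_n)=\{O\}$, condition \ref{L3} is automatic and $J_A$ is surjective. Choose $K_1$ so that $[A,K_1]$ is the adjacency matrix of the path $1,2,\dots,n$. The coefficient of $t^j$ in $A(t)$ is $\partial_{K_j}A$ plus terms in $K_1,\dots,K_{j-1}$, so $K_2,\dots,K_{2r}$ can be chosen in turn to satisfy \ref{L1}. By \eqref{eq:lift} and the displayed formula, the $(1,n)$-entry vanishes to order exactly $n-1$. Hence \ref{L2} holds.
\end{example}

Two questions about minimum degree remain open. The least degree for which Theorem~\ref{thm:degree} holds lies between $k^2-3k+2$ and $60k^2$, and we have not determined the constant. Also, Proposition~\ref{prop:sharp} relies on the SSP, so a degree bound linear in $k$ might suffice in Corollary~\ref{cor:q}.

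\end{document}
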